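\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\begin{document}
\title[$\alpha$-continuity without the trace map]{Uniform $\alpha$-continuity for one-dimensional quasicrystals without the trace map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Damanik, Killip, and Lenz on Sturmian Schr\"odinger operators. These operators never have eigenvalues, and if the rotation number has bounded density, their spectral measures are H\"older continuous, uniformly in the phase. The proof rests on one identity: for each continued fraction denominator $q$, the sum of the shifts by $\pm q$, corrected by reflections of disjoint blocks, is a polynomial in the operator. No transfer matrices, decompositions into words, or $m$-functions are needed.
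\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Sturmian Schr\"odinger operators
\begin{equation}\label{op}
[H_{\lambda,\theta,\beta}u](n)=u(n+1)+u(n-1)+\lambda v_{\theta,\beta}(n)u(n)
\end{equation}
on $\ell^2(\ZZ)$, where
$$
v_{\theta,\beta}(n)=\chi_{[1-\theta,1)}(n\theta+\beta \bmod 1).
$$
The coupling $\lambda\ne0$ is real, the rotation number $\theta\in(0,1)$ is irrational, and the phase $\beta\in[0,1)$ is arbitrary. We write $H$ and $v$ when the parameters are fixed. By a \emph{solution} at energy $E$ we mean any sequence $u:\ZZ\to\CC$, square summable or not, with
\begin{equation}\label{eve}
(H-E)u=0.
\end{equation}

These operators are the standard models of one-dimensional quasicrystals. Their spectrum has zero Lebesgue measure, as shown by S\"ut\H{o} \cite{s89} for the golden mean and by Bellissard, Iochum, Scoppola, and Testard \cite{bist} for all parameters. Eigenvalues were excluded for successively larger sets of parameters in \cite{dp,s87,bist,hks,kam,dl1}. Damanik, Killip, and Lenz \cite{dkl} removed the remaining restrictions. This is the first of their two results that we reprove.

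\begin{theorem}\label{cont}
The operator $H_{\lambda,\theta,\beta}$ has no eigenvalues, whatever the values of $\lambda,\theta,\beta$.
\end{theorem}

Together with the zero-measure theorem just quoted, which we use nowhere else, this determines the spectral type.

\begin{coro}
The spectrum of $H_{\lambda,\theta,\beta}$ is always purely singular continuous and of Lebesgue measure zero.
\end{coro}

The second result is quantitative. A measure is \emph{$\alpha$-continuous} if it vanishes on all sets of zero $\alpha$-dimensional Hausdorff measure. For spectral measures this property gives lower bounds on quantum transport \cite{last}. It was established at phase zero by Jitomirskaya and Last \cite{jl2} and Damanik \cite{d98}, and for all phases in \cite{dkl}.

Let $a_1,a_2,\ldots$ be the continued fraction coefficients of $\theta$. The convergents $p_k/q_k$ are given by
\begin{alignat*}{3}
p_{-1}&=1,&\quad p_0&=0,&\quad p_k&=a_kp_{k-1}+p_{k-2},\\
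q_{-1}&=0,& q_0&=1,& q_k&=a_kq_{k-1}+q_{k-2}.
\end{alignat*}
Put $N_k=a_1+\cdots+a_k$, with $N_0=0$. One says that $\theta$ has \emph{bounded density} if $\limsup N_k/k<\infty$, or equivalently, if
$$
d=\sup_{k\ge1}N_k/k<\infty .
$$
We denote the spectral measure of $\phi$ by $\mu_\phi(J)=\|\chi_J(H)\phi\|^2$.

\begin{theorem}\label{alphacont}
Suppose that $\theta$ has bounded density. For each $\lambda$ there is $\alpha=\alpha(\lambda,\theta)>0$ such that
$$
\mu_\phi(J)\le 5\,\|\phi\|_{\ell^1}^2\,|J|^\alpha
$$
for all $\beta$, all $\phi\in\ell^1(\ZZ)$, and all intervals $J\subset\RR$. Thus the spectral measures of finitely supported vectors are uniformly $\alpha$-H\"older continuous, and the spectrum of $H_{\lambda,\theta,\beta}$ is purely $\alpha$-continuous.
\end{theorem}

\noindent{\it Remarks.}
\begin{enumerate}
\item The exponent is given in \eqref{alpha}. We have not tried to optimize it.
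\item Corollary~\ref{modulus} gives a modulus of continuity for every irrational $\theta$.
\item The hull of $v_{\theta,\beta}$ also contains the sequences $\lceil(n+1)\theta+\beta\rceil-\lceil n\theta+\beta\rceil$. These equal $v_{\theta,-\beta}(-n-1)$, so both theorems extend to them by reflection.
\end{enumerate}

The proof in \cite{dkl} has four parts. The trace map analysis of \cite{s87,bist} bounds traces of transfer matrices on the spectrum. The partition of the potential into standard words \cite{dl1} and a case analysis locate squares, to which Gordon's argument \cite{gor} is applied to bound solutions from below. Upper bounds on solutions are imported from \cite{irt,dl2}. Finally, power-law subordinacy theory \cite{gp,jl1} and a maximum principle for $m$-functions turn these bounds into continuity. The later treatments known to us keep this scheme; see the survey \cite{d07} and the unitary versions \cite{fil,mo}. Fillman \cite{fil} shortens the proof of the trace bound, but relies on the case analysis of \cite{dkl}.

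We replace the first three parts by the identity
\begin{equation}\label{magic}
S^q+S^{-q}+\lambda R=t(H).
\end{equation}
Here $q=q_k$, $S$ is the shift, $t$ is a polynomial, and $R$ reverses certain disjoint blocks of $q$ sites, up to sign. The argument then has three steps.
\begin{itemize}
\item A commutator computation proves \eqref{magic}. Taking norms gives $|t|\le2+|\lambda|$ on the spectrum.
\item Applied to a solution, \eqref{magic} shows that the mass on $3q$ consecutive sites is controlled by the mass on the first $2q$ of them, and also by the mass on the last $2q$. These two statements give the upper and the lower bound on solutions.
\item Comparing $\chi_J(H)\delta_0$ with a solution bounds $\mu_{\delta_0}(J)$. This takes the place of subordinacy theory.
\end{itemize}
Apart from the spectral theorem, the only result we quote in the proofs of Theorems~\ref{cont} and~\ref{alphacont} is the best approximation property of convergents.

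We have not found \eqref{magic} in the literature, but several of the ideas have precedents. For periodic potentials the identity holds with $R=0$. That case goes back to Na\u{\i}man \cite{nai} and is the ``magic formula'' of Damanik, Killip, and Simon \cite{dks}. The palindromes behind $R$ are the classical central words \cite[Chapter~2]{loth}. Hof, Knill, and Simon \cite{hks} used palindromes to exclude eigenvalues, and Liu \cite{liu} recently combined repetitions with reflections for smooth even sampling functions. The idea of making a solution gain a fixed proportion of its mass at each scale is taken from \cite{d98,dkl}. The variation of constants in the last step is also the starting point of \cite{gp,jl1}, and the passage to $\ell^1$ vectors is as in \cite{aj}.

Section~2 proves \eqref{magic}. Section~3 derives the mass comparison, the lower bound on solutions, and Theorem~\ref{cont}. Section~4 contains the upper bound. Section~5 passes from solutions to spectral measures, for a general potential, and completes the proof of Theorem~\ref{alphacont}.

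\section{An operator identity for Sturmian potentials}

In this section we fix $k\ge0$ and write $p=p_k$, $q=q_k$. We have $|q\theta-p|<1$, and the best approximation property \cite[\S6]{khin} states that
\begin{equation}\label{best}
\dist(i\theta,\ZZ)>|q\theta-p|\qquad\text{for integers } 0<|i|<q .
\end{equation}
Intervals of sites, such as $[n,n+q)$, are understood as subsets of $\ZZ$.

Define
$$
f(n)=\lfloor n\theta+\beta\rfloor,\qquad g(n)=f(n+q)-f(n)-p .
$$
Then $v(n)=f(n+1)-f(n)$, and so
\begin{equation}\label{tele}
v(n+q)-v(n)=g(n+1)-g(n).
\end{equation}
Call the site $n$ \emph{marked} if $g(n)\neq0$, and in that case call $[n,n+q)$ a \emph{block}. The following lemma is all that we need to know about the potential.

\begin{lemma}\label{blocks}
The blocks are pairwise disjoint. If $n$ is marked, then $g(n)=\pm1$ and $v$ is a palindrome on $[n,n+q)$, that is,
$$
v(n+i)=v(n+q-1-i)\qquad\text{for }0\le i<q .
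$$
\end{lemma}

\begin{proof}
Let $n$ be marked. Put $x=n\theta+\beta$ and $y=x+q\theta-p$, so that for all $i\in\ZZ$,
$$
f(n+i)=\lfloor x+i\theta\rfloor,\qquad f(n+q+i)=\lfloor y+i\theta\rfloor+p .
$$
Since $\lfloor x\rfloor\ne\lfloor y\rfloor$ and $|x-y|<1$, we have $\{\lfloor x\rfloor,\lfloor y\rfloor\}=\{m-1,m\}$ for an integer $m$ in the closed interval $J$ with endpoints $x,y$. In particular, $g(n)=\pm1$.

For $0<|i|<q$, the interval $J+i\theta$ has length $|q\theta-p|$ and contains $m+i\theta$. By \eqref{best} it contains no integer, so
$$
\lfloor x+i\theta\rfloor=\lfloor y+i\theta\rfloor=m+\lfloor i\theta\rfloor .
$$
Hence $g(n+i)=0$ for these $i$, which shows that the blocks are disjoint. Moreover, since $\lfloor i\theta\rfloor+\lfloor-i\theta\rfloor=-1$,
$$
f(n+i)+f(n+q-i)=2m-1+p\qquad\text{for }0<i<q .
$$
This also holds for $i=0$ and $i=q$, because $\lfloor x\rfloor+\lfloor y\rfloor=2m-1$. Subtracting the equations for $i$ and $i+1$ gives the palindrome property.
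\end{proof}

Let $[Su](n)=u(n+1)$. Let $e_{i,j}$ be the matrix with a one in position $(i,j)$ and zeros elsewhere, and set
$$
R_n=\sum_{i=0}^{q-1}e_{n+i,\,n+q-1-i},\qquad R=\sum_{n\in\ZZ}g(n)R_n .
$$
Thus $R_n$ reverses the interval $[n,n+q)$ and vanishes on its complement. By Lemma~\ref{blocks}, $\|R\|\le1$. All matrices below have finitely many nonzero diagonals, so they can be multiplied freely and applied to arbitrary sequences.

\begin{prop}\label{identity}
There is a real polynomial $t$ such that
$$
S^q+S^{-q}+\lambda R=t(H).
$$
Consequently, $|t(E)|\le2+|\lambda|$ for all $E\in\sigma(H)$.
\end{prop}

\begin{proof}
Put $A=S^q+S^{-q}+\lambda R$ and $F_n=e_{n,n+q}-e_{n+q,n}$. We first show that $A$ commutes with $H$. Shifts commute with one another, so \eqref{tele} gives
$$
[S^q+S^{-q},H]=\lambda\sum_n\big(v(n+q)-v(n)\big)F_n=\lambda\sum_n\big(g(n+1)-g(n)\big)F_n .
$$
Now let $n$ be marked. The block $[n,n+q)$ is coupled to its complement by the terms
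$$
\Gamma=e_{n,n-1}+e_{n-1,n}+e_{n+q-1,n+q}+e_{n+q,n+q-1}
$$
of $H$. Since $v$ is a palindrome on the block, $R_n$ commutes with $H-\Gamma$. Also, $R_n\Gamma=e_{n+q-1,n-1}+e_{n,n+q}$, and $\Gamma R_n$ is the transpose of this matrix. Hence $[R_n,H]=F_n-F_{n-1}$, and
$$
[R,H]=\sum_ng(n)(F_n-F_{n-1})=\sum_n\big(g(n)-g(n+1)\big)F_n .
$$
The two contributions cancel, so $[A,H]=0$.

The rest is the usual leading coefficient argument for commuting difference operators. Let $X$ be a real symmetric matrix that commutes with $H$ and has $X_{i,j}=0$ for $|i-j|>s$. The $(n,n+s+1)$ entry of $XH=HX$ reads
$$
X_{n,n+s}=X_{n+1,n+s+1}.
$$
So the outermost diagonal of $X$ is a constant $c$. The matrix $X-cH^s$ is again real symmetric and commutes with $H$, and its entries vanish for $|i-j|\ge s$. By induction on $s$, the matrix $X$ is a real polynomial in $H$. This applies to $X=A$.

Finally, $\sup_{\sigma(H)}|t|=\|A\|\le2+|\lambda|$ by the spectral theorem.
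\end{proof}

\noindent{\it Remark.} For $p/q=0/1$ we have $R=v$ and $t(E)=E$. If $1/2$ is a convergent, expanding $H^2$ gives $t(E)=E(E-\lambda)-2$, the trace of the transfer matrix across the word $01$. In general $t$ plays the role of the traces in \cite{s87,bist}, but we never need to identify it.

\section{Growth of solutions from scale to scale}

In this section we show that solutions at energies in the spectrum gain mass at every third scale. For $I\subset\ZZ$ write $\|u\|_I^2=\sum_{n\in I}|u(n)|^2$. We use the constants
$$
K=3+2|\lambda|,\qquad C=1+K^2,\qquad D=(1-C^{-2})^{-1/2}>1,
$$
which depend only on $\lambda$.

\begin{lemma}\label{lower}
Let $E\in\sigma(H)$ and let $u$ solve \eqref{eve}. For all $n\in\ZZ$ and $k\ge0$,
$$
\|u\|_{[n,n+q_k)}\ge D^{\lfloor k/3\rfloor}\,|u(n)| .
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{cont}]
If $u\in\ell^2(\ZZ)$ were an eigenvector, Lemma~\ref{lower} would give $|u(n)|\le D^{-\lfloor k/3\rfloor}\|u\|$ for all $n$ and $k$. This forces $u=0$.
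\end{proof}

Lemma~\ref{lower} and the upper bound of the next section both come from the following comparison.

\begin{lemma}\label{compare}
Let $E\in\sigma(H)$, let $u$ solve \eqref{eve}, and let $q=q_k$ with $k\ge0$. Let $I$ be an interval of $3q$ sites, and let $I'$ consist of either its first $2q$ or its last $2q$ sites. Then
$$
\|u\|_I\le C\|u\|_{I'} .
$$
\end{lemma}

\begin{proof}
By Proposition~\ref{identity},
$$
(S^q+S^{-q}+\lambda R)u=\tau u,\qquad\text{where }\tau=t(E),\quad|\tau|\le2+|\lambda| .
$$
We use only this equation and the fact that $R$ is a sum of signed reversals of disjoint blocks of $q$ sites, whose left endpoints we call marked. This structure is preserved by translations and reflections of $\ZZ$. We may therefore take $I=[0,3q)$ and $I'=[q,3q)$.

At the site $j+q$ the equation reads
\begin{equation}\label{rec}
u(j)=\tau u(j+q)-u(j+2q)-\lambda[Ru](j+q).
\end{equation}
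The last term vanishes unless $j+q$ lies in a block $[n,n+q)$. In that case $j<n\le j+q$, and the term is $\pm\lambda u(j^*)$, where $j^*$ is the mirror image of $j+q$ in the block. Thus $n\le j^*<j+2q$, and distinct $j$ give distinct $j^*$.

Suppose that $l\le r\le l+q$ and that no site strictly between $l$ and $r$ is marked. For $j\in[l,r)$, the site $n$ above, if it exists, satisfies $n\ge r$. So $j+q$, $j+2q$, and $j^*$ all lie in $[r,r+2q)$. Since $|\tau|+1+|\lambda|\le K$, the triangle inequality in $\ell^2$ applied to \eqref{rec} gives
\begin{equation}\label{step}
\|u\|_{[l,r)}\le K\|u\|_{[r,r+2q)} .
\end{equation}

At most one site strictly between $0$ and $q$ is marked. Call it $m$, and put $m=q$ if there is none. Applying \eqref{step} to $[0,m)$ and then to $[m,q)$, we get
$$
\|u\|_{[0,3q)}^2\le(1+K^2)\,\|u\|_{[m,3q)}^2\le(1+K^2)^2\,\|u\|_{[q,3q)}^2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
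With $q=q_k$, Lemma~\ref{compare} gives
$$
\|u\|_{[n,n+q)}^2=\|u\|_{[n,n+3q)}^2-\|u\|_{[n+q,n+3q)}^2\le D^{-2}\|u\|_{[n,n+3q)}^2 .
$$
Since $q_{k+3}\ge2q_{k+1}+q_k\ge3q_k$, it follows that
$$
\|u\|_{[n,n+q_{k+3})}\ge D\|u\|_{[n,n+q_k)} .
$$
The claim is trivial for $k=0,1,2$, so it holds for all $k$ by induction.
\end{proof}

\section{Upper bounds on solutions}

We now use Lemma~\ref{compare} in the other direction. Note that
\begin{equation}\label{qk}
q_{k+1}\le(a_{k+1}+1)q_k,\qquad\text{and hence}\qquad q_k\le2^{N_k}.
\end{equation}

\begin{prop}\label{upper}
Let $E\in\sigma(H)$ and let $u$ solve \eqref{eve}. For all $n\in\ZZ$ and $k\ge0$,
$$
\|u\|_{[n,n+2q_k)}\le C^{2N_k}\,\|u\|_{[n,n+2)} .
$$
\end{prop}

\begin{proof}
Let $L\ge2q_k$. Lemma~\ref{compare}, applied to the last $3q_k$ sites of $[n,n+L+q_k)$, shows that
$$
\|u\|_{[n,n+L+q_k)}\le C\|u\|_{[n,n+L)} .
$$
By \eqref{qk}, $2a_{k+1}$ such steps lead from $L=2q_k$ to a length of at least $2q_{k+1}$. Since $q_0=1$, the claim follows by induction on $k$.
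\end{proof}

\noindent{\it Remark.} If $\theta$ has bounded density, then $k$, $N_k$, and $\log q_k$ are comparable for large $k$. In that case Lemma~\ref{lower} and Proposition~\ref{upper} are power-law bounds of the kind used in \cite{dkl}. We will not need to put them in that form.

\section{From solutions to spectral measures}

The last step does not depend on the form of the potential, so we state it in general.

\begin{theorem}\label{general}
Let $H=S+S^{-1}+V$ with $V:\ZZ\to\RR$ bounded. Fix $E\in\RR$, an integer $L\ge1$, and $b,B>0$. Assume that every solution of $(H-E)u=0$ satisfies
$$
\|u\|_{[0,L)}\ge b\,|u(0)|\qquad\text{and}\qquad\|u\|_{[j,L)}\le B\,\|u\|_{[j,j+2)}\quad\text{for }1\le j<L .
$$
Then, with $\epsilon=(LB)^{-1}$,
$$
\mu_{\delta_0}\big([E-\epsilon,E+\epsilon]\big)\le4b^{-2}.
$$
\end{theorem}

\begin{proof}
Let $\psi=\chi_{[E-\epsilon,E+\epsilon]}(H)\delta_0$ and $h=(H-E)\psi$. By the spectral theorem,
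$$
\psi(0)=\|\psi\|^2=\mu_{\delta_0}\big([E-\epsilon,E+\epsilon]\big),\qquad\|h\|\le\epsilon\|\psi\| .
$$
Let $u$ be the solution that agrees with $\psi$ at the sites $0$ and $1$. Let $w_j$ be the solution with $w_j(j)=0$ and $w_j(j+1)=1$. Since $(H-E)(\chi_{[j,\infty)}w_j)=\delta_j$, we have
$$
\psi-u=\sum_{j\ge1}h(j)\,\chi_{[j,\infty)}w_j\qquad\text{on }[0,\infty).
$$
Indeed, both sides vanish at $0$ and $1$, and $H-E$ maps both to $h$ on $[1,\infty)$. Therefore
$$
\|\psi-u\|_{[0,L)}\le\sum_{j=1}^{L-1}|h(j)|\,\|w_j\|_{[j,L)}\le LB\|h\|\le\|\psi\| .
$$
It follows that
$$
b\|\psi\|^2=b\,|u(0)|\le\|u\|_{[0,L)}\le2\|\psi\|,
$$
and so $\|\psi\|\le2/b$.
\end{proof}

We return to the operators \eqref{op}.

\begin{coro}\label{modulus}
Let $\lambda,\theta,\beta$ be arbitrary, and let $k\ge0$ and $\phi\in\ell^1(\ZZ)$. If $J$ is an interval with $|J|\le(2C^2)^{-N_k}$, then
$$
\mu_\phi(J)\le4D^{-2\lfloor k/3\rfloor}\,\|\phi\|_{\ell^1}^2 .
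$$
\end{coro}

\begin{proof}
We may assume that $J$ contains a point $E\in\sigma(H)$, since otherwise $\mu_\phi(J)=0$. By Lemma~\ref{lower} and Proposition~\ref{upper}, Theorem~\ref{general} applies with
$$
L=q_k,\qquad b=D^{\lfloor k/3\rfloor},\qquad B=C^{2N_k}.
$$
By \eqref{qk} we have $\epsilon\ge(2C^2)^{-N_k}$, so $J\subset[E-\epsilon,E+\epsilon]$. Thus $\|\chi_J(H)\delta_0\|\le2/b$. Translating the lattice only changes $\beta$, so the same bound holds for every $\delta_n$. Hence
$$
\|\chi_J(H)\phi\|\le\sum_n|\phi(n)|\,\|\chi_J(H)\delta_n\|\le\frac2b\,\|\phi\|_{\ell^1}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alphacont}]
Recall that $N_k\le dk$. Set $\eta=(2C^2)^{-d}$ and
\begin{equation}\label{alpha}
\alpha=\frac{2\log D}{3d\log(2C^2)}>0,
\end{equation}
so that $\eta^\alpha=D^{-2/3}$. The estimate is trivial if $|J|>1$, and it follows from Theorem~\ref{cont} if $|J|=0$. Otherwise choose $k\ge0$ with $\eta^{k+1}<|J|\le\eta^k$. Then $|J|\le(2C^2)^{-N_k}$. Since $\lfloor k/3\rfloor\ge(k+1)/3-1$, Corollary~\ref{modulus} gives
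$$
\mu_\phi(J)\le4D^2\,\eta^{(k+1)\alpha}\,\|\phi\|_{\ell^1}^2\le4D^2\,|J|^\alpha\,\|\phi\|_{\ell^1}^2 .
$$
As $C\ge10$, we have $4D^2<5$.

Finally, a Borel set $Z$ of zero $\alpha$-dimensional Hausdorff measure can be covered by intervals $J_i$ with $\sum_i|J_i|^\alpha$ arbitrarily small. So $\mu_{\delta_n}(Z)=0$ for all $n$. This means that $\chi_Z(H)=0$, and the spectrum is purely $\alpha$-continuous.
\end{proof}

\end{document}
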